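\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\title{Range of validity of dynamical decay control:
Sharp error bounds and a dressed overlap formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of the Kofman-Kurizki formula for modulated decay, for every bounded modulation and every reservoir with integrable memory. For smooth spectra the formula holds up to times of order $\lambda^{-6}$, where $\lambda$ is the coupling strength, whereas earlier bounds stop at $\lambda^{-4}$. This limit is sharp, as is the shorter one imposed by a band edge. A dressed version of the formula extends the range for smooth spectra to $\lambda^{-10}$ and, on iteration, to any power of $\lambda$.
\end{abstract}
\maketitle

The decay of a state into a continuum can be slowed or hastened by modulating its energy or its coupling \cite{fis,aga}. Kofman and Kurizki (KK) \cite{KK} described such schemes by one formula: the survival probability is $P\approx e^{-J}$, where $J$ is the overlap of the spectra of the reservoir and of the modulation. Overlap formulas of this kind have since become a standard basis for designing controls \cite{GEK,GKL}. The derivation keeps the order $\lambda^2$ of the decay rate, yet the purpose of control is to make that very term small. How far can decay be suppressed before the formula ceases to describe it? Two lines of work bear on this question. (a) For arbitrary driving and general Gaussian baths, the Born-Markov equation has a proven residual of order $\lambda^4$ \cite{ML,NR}. This justifies it for $t\ll\lambda^{-4}$, provided the memory function has a finite first moment. Agerskov and Nathan \cite{AN} recently obtained corrected equations that gain a factor $\lambda^2$ per order, provided correspondingly higher moments are finite. (b) For a level coupled to a continuum, detailed results exist for special time dependences. They include almost periodic forcing \cite{KW}, static problems with a vanishing golden-rule rate \cite{CJN}, and slow driving, where the error again contains a term $\lambda^4t$ \cite{JM}.

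In this paper we answer the question for the KK model. We first prove an explicit error bound, Eq.~(\ref{main}), which requires neither weak coupling, nor regularity of the modulation, nor any moment of the memory function. It shows that the \emph{uncorrected} formula holds for $t\ll\lambda^{-6}$ when the spectrum is smooth, and for $t\ll\lambda^{-2-2p}$ at a band edge of exponent $p<2$. We then exhibit modulations for which the formula fails on exactly these time scales. Finally we derive a dressed formula, Eqs.~(\ref{dressed}) and (\ref{main2}), which passes both limits. For smooth spectra it gains a factor $\lambda^4$ per iteration and needs only one finite moment.

Let a level $|e\rangle$ be coupled to continuum states $|j\rangle$ by $\sum_j\epsilon(t)V_j|j\rangle\langle e|+\text{h.c.}$ We set $\hbar=1$ and measure the frequencies $\omega_j$ from that of the level. Time-dependent level shifts are absorbed into the phase of $\epsilon$. The survival amplitude obeys the exact equation \cite{KK}
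\begin{equation}
\dot\alpha(u)=-\int_0^u K(u,s)\alpha(s)\,ds,\qquad
K(u,s)=\epsilon^*(u)\Phi(u-s)\epsilon(s),
\label{eom}
\end{equation}
with $\alpha(0)=1$ and $P=|\alpha|^2$. Here $\Phi(\tau)=\int G(\omega)e^{-i\omega\tau}d\omega$ is the memory function and $G(\omega)=\sum_j|V_j|^2\delta(\omega-\omega_j)\ge0$ is the coupling spectrum. We assume only that $\epsilon$ is measurable and that
\begin{equation}
|\epsilon(t)|\le1,\qquad \Gamma\equiv\int_0^\infty|\Phi(\tau)|\,d\tau<\infty .
\label{ass}
\end{equation}
Then $G$ is bounded and continuous, and Eq.~(\ref{eom}) has a unique solution. Define
\begin{equation}
\cJ[f]=\iint f^*(u)\Phi(u-s)f(s)\,du\,ds
=\int G(\omega)\Big|\int f(s)e^{i\omega s}ds\Big|^2d\omega .
\end{equation}
The KK exponent is $J(t)=\cJ[\epsilon\chi_t]$, where $\chi_t$ is the indicator function of $[0,t]$. In the notation of Ref.~\cite{KK} it equals $R(t)Q(t)$, with the fluence $Q=\int_0^t|\epsilon|^2\le t$. The error will be governed by the rate
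\begin{equation}
\rho=\int_0^\infty|\Phi(\tau)|\,w(\tau)^2\,d\tau,\qquad
w(\tau)=\min(1,2\pi\Gamma\tau),
\label{rho}
\end{equation}
which depends on the reservoir alone. We write $q=\rho Q$, exclude the trivial case $q=0$, and repeatedly use $\int_\tau^t|\epsilon(u)\epsilon(u-\tau)|du\le Q$.

The argument rests on one observation. Multiply $K$ in Eq.~(\ref{eom}) by a real number $\theta$. Integration of $d|\alpha|^2/du$ then gives
\begin{equation}
1-|\alpha(t)|^2=\theta\,\cJ[\epsilon\alpha\chi_t].
\label{norm}
\end{equation}
Hence the exponent $-\theta^{-1}\ln|\alpha|^2$ is nonnegative for \emph{both signs} of $\theta$, including the unphysical one. A nonnegative function cannot have a large slope where it is small; this is the idea behind Glaeser's inequality \cite{Gla}. A modulation that suppresses the second order of the exponent must therefore suppress the fourth order as well.

To make this quantitative we first shorten the memory without losing positivity. We use Bohman's window \cite{Boh},
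\[
k(x)=(1-|x|)\cos\pi x+\pi^{-1}\sin\pi|x|\quad(|x|\le1),\qquad k(x)=0\quad(|x|>1).
\]
It is the autocorrelation of $\sqrt2\cos\pi x$ on $|x|\le\frac12$, so its Fourier transform is nonnegative. On $[0,1]$ one has $k'=-\pi(1-x)\sin\pi x$. Thus $k$ decreases, $1-k\le\pi^2x^2/2$, and $k\le\pi^2(1-x)^3/3$. The last bound gives $xk<0.35<e/2\pi$ and $x^2k<0.12<(e/2\pi)^2$. For real $m\ge1$ put $k_m(\tau)=k(em\Gamma\tau)$. Since $e^2<8$, we obtain
\begin{equation}
1-k_m\le\min(1,mw)^2,\qquad
(2\pi\Gamma\tau)^l\,k_m\le\min(w,1/m)^l\quad(l=1,2).
\label{win}
\end{equation}
The moments $\mu_l=\int_0^\infty\tau^l|\Phi|k_m\,d\tau$ therefore satisfy
\begin{equation}
\mu_1\le\frac1{2\pi m},\qquad \mu_1^2\le\Gamma\mu_2,\qquad
\Gamma^2\mu_2\le\frac{\rho}{4\pi^2},
\label{mom}
\end{equation}
the middle relation being the Schwarz inequality. The kernel $K_m(u,s)=K(u,s)k_m(u-s)$ again belongs to a nonnegative spectrum, so Eq.~(\ref{norm}) applies to it.

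For the kernel $\theta K_m$ with $0<|\theta|\le m$, seek the solution in the time-convolutionless form \cite{BP} $\exp(-\theta\int_0^u\gamma)$. This requires
\begin{equation}
\gamma(u)=\int_0^uK_m(u,s)\,e^{z}\,ds,\qquad z=\theta\int_s^u\gamma .
\label{fix}
\end{equation}
If $|\gamma|\le e\Gamma$, then $|z|\le e|\theta|\Gamma(u-s)\le1$ on the support of $K_m$. The right-hand side thus maps the ball $\sup|\gamma|\le e\Gamma$ into itself, with Lipschitz constant $e|\theta|\mu_1\le e/2\pi<1$. So Eq.~(\ref{fix}) has a solution in this ball for all times, and by Eq.~(\ref{norm})
\begin{equation}
L_m(\theta)\equiv2\Real\int_0^t\gamma\;\ge\;0 .
\label{pos}
\end{equation}
Let $c_m(u)=\int_0^uK_m(u,s)ds$. From $|e^z-1|\le(e-1)|z|$ we get $|\gamma-c_m|\le e(e-1)|\theta|\Gamma\mu_1$. Together with $|e^z-1-z|\le(e-2)|z|^2$ this yields, for $\tau=u-s$,
\[
\Big|e^z-1-\theta\int_s^uc_m\Big|\le
\theta^2\big[e^2(e-2)\Gamma^2\tau^2+e(e-1)\Gamma\mu_1\tau\big].
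\]
The two numerical coefficients add up to less than 10. Insertion into Eq.~(\ref{fix}) and use of Eq.~(\ref{mom}) give
\begin{equation}
|L_m(\theta)-A_m-\theta B_m|\le20\,\theta^2\Gamma^2\mu_2Q\le0.51\,\theta^2q,
\label{exp}
\end{equation}
where
\[
A_m=2\Real\int_0^tc_m,\qquad
B_m=2\Real\int_0^tdu\int_0^uds\,K_m(u,s)\int_s^uc_m .
\]
By Eq.~(\ref{win}), $|A_m-J|\le2m^2q$. Next, $0\le k_1-k_m\le k_1(1-k_m)$, so that $\Gamma\tau(k_1-k_m)\le mw^2/2\pi$ and $|c_1-c_m|\le m^2\rho$. Changing the two kernels in $B_1$ one at a time, and using $|c_1|\le\Gamma$, we find
\[
|B_1-B_m|\le2Q\Big(\frac{m\rho}{2\pi}+\mu_1m^2\rho\Big)\le0.64\,mq .
\]

We now apply Eqs.~(\ref{pos}) and (\ref{exp}) at $\theta=\pm m$. They give $m|B_m|\le J+2.51\,m^2q$, and hence $|B_1|\le J/m+4mq$. Let $\tilde\alpha$ be the amplitude for $m=\theta=1$, so that $|\tilde\alpha(t)|^2=e^{-L}$ with $L=L_1(1)$. Then
\[
|L-J|\le J/m+4mq+2.51\,q\qquad\text{for every }m\ge1 .
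\]
If $J\ge4q$, choose $m=\sqrt{J/4q}$ to get $(\sqrt J-2\sqrt q)^2-6.51q\le L\le(\sqrt J+2\sqrt q)^2$. If $J<4q$, choose $m=1$ to get $L<16q$. In both cases
\begin{equation}
|\sqrt L-\sqrt J|\le4.56\sqrt q .
\label{root}
\end{equation}

It remains to restore the full memory. Let $U(t,u)$ be the exact amplitude of a level prepared at time $u$, so that $|U|\le1$ by Eq.~(\ref{norm}). Substitution in Eq.~(\ref{eom}) verifies that
\[
\alpha(t)-\tilde\alpha(t)=-\int_0^tdu\,U(t,u)\int_0^uds\,[K(u,s)-K_1(u,s)]\,\tilde\alpha(s).
\]
Since $1-k_1\le w^2$ and $|\tilde\alpha|\le1$,
\begin{equation}
|P-e^{-L}|\le2|\alpha-\tilde\alpha|\le2\rho\,\min\Big(Q,\int_0^t|\tilde\alpha|\Big).
\label{duh}
\end{equation}
The function $x\mapsto(1-e^{-x^2})^{1/2}$ has slope at most one for $x\ge0$, and $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. As $4.56+\sqrt2<6$, Eqs.~(\ref{root}) and (\ref{duh}) yield our first main result:
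\begin{equation}
\boxed{\;\Big|\sqrt{1-P(t)}-\sqrt{1-e^{-J(t)}}\Big|\le6\sqrt{\rho\,Q(t)}\;}
\label{main}
\end{equation}
\emph{for every reservoir and modulation obeying Eq.~(\ref{ass}), at every coupling strength and at all times.} For a random modulation it holds in each realization.

Equation (\ref{main}) turns any design based on the overlap $J$ into a guarantee,
\begin{equation}
1-P\le\big(\sqrt J+6\sqrt{\rho Q}\big)^2 .
\label{cert}
\end{equation}
It also shows that a small decay probability is predicted with small \emph{relative} error whenever the KK rate $R=J/Q$ greatly exceeds $\rho$. To discuss weak coupling, write $G=\lambda^2G_0$ with $G_0$ fixed. Equation (\ref{rho}) gives
\begin{equation}
\rho=\begin{cases}
O(\lambda^6)&\text{if }\int_0^\infty\tau^2|\Phi|\,d\tau<\infty\quad\text{(``smooth'' spectra)},\\[2pt]
O(\lambda^{2+2p})&\text{if }|\Phi|\le C\lambda^2\tau^{-1-p}\text{ at large }\tau,\quad0<p<2 .
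\end{cases}
\label{scal}
\end{equation}
We call $t_*(\lambda)$ a \emph{horizon} of a formula if its largest error in $P$, over all modulations and all times up to $t$, tends to zero whenever $\lambda\to0$ and $t/t_*\to0$. The horizon is \emph{sharp} if this error does not tend to zero at $t=t_*$. Since $|P-e^{-J}|\le12\sqrt{\rho t}$, the KK formula has the horizon $1/\rho$. We now examine four situations, two of which establish sharpness.

(i) \emph{Incomplete suppression}: Suppose that $J(t)\ge R_0t-1$ for all $t$. Then the formula holds uniformly in time,
\begin{equation}
\sup_{t\ge0}|P-e^{-J}|\le30\sqrt{\rho/R_0}.
\label{unif}
\end{equation}
To see this we may assume $R_0\ge100\rho$, so that $\delta=4.56\sqrt{\rho/R_0}<1/2$. Equation (\ref{root}) gives $|\sqrt L-\sqrt J|\le\delta\sqrt{J+1}$. It follows that $L\ge(J-1)/4$ and $|L-J|\le2.5\,\delta(J+1)$. Therefore
\[
|e^{-L}-e^{-J}|\le2.5\,\delta\,(J+1)e^{-(J-1)/4}\le6.1\,\delta,\qquad
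\int_0^\infty|\tilde\alpha|\le8e^{1/4}/R_0 ,
\]
and Eq.~(\ref{duh}) completes the proof. The condition stated in Ref.~\cite{KK} is that the rate be \emph{small} compared with the inverse memory time. Equation (\ref{unif}) asks instead that it be \emph{large} compared with $\rho$. The next example shows that some lower bound is indispensable.

(ii) \emph{Two tones below threshold}: Let $G_0$ be any nonzero spectrum obeying Eq.~(\ref{ass}) that vanishes for $\omega\le\omega_c$. The function $\Sigma(\omega)=\int_0^\infty\Phi(\tau)e^{i\omega\tau}d\tau$ is analytic in the upper half-plane and continuous up to the real axis, so it cannot vanish on an interval. Choose $\omega_1<\omega_c$ with $\Sigma(\omega_1)\ne0$, and $\omega_3$ with $G_0(\omega_3)>0$. Put $\nu=\omega_3-\omega_1$, $\omega_2=\omega_1-\nu$, and
\[
\epsilon(t)=\tfrac12\big(e^{-i\omega_1t}+e^{-i\omega_2t}\big).
\]
Both tones miss the continuum, and $J\le4\int G(\omega)(\omega-\omega_1)^{-2}d\omega=O(\lambda^2)$ for all $t$. The KK formula thus predicts permanent protection. It still does so if the level energy is corrected by a Lamb shift.

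The true amplitude is, however, weakly modulated at the beat frequency. With $\Sigma_j=\Sigma(\omega_j)$, let
\[
\bar\gamma(u)=\epsilon^*(u)\int_0^\infty\Phi(\tau)\epsilon(u-\tau)\,d\tau
=\tfrac14\big(\Sigma_1+\Sigma_2+\Sigma_1e^{-i\nu u}+\Sigma_2e^{i\nu u}\big).
\]
Because $|\alpha|\le1$ and $|\dot\alpha|\le\Gamma$, we have
\[
|\dot\alpha(u)+\bar\gamma(u)\alpha(u)|\le\int_0^\infty|\Phi|\min(2,\Gamma\tau)\,d\tau+\int_u^\infty|\Phi|\,d\tau ,
\]
which is $o(\lambda^2)$ uniformly for $u\ge1/\lambda$. Hence, for $u,s\ge1/\lambda$,
\begin{equation}
\alpha(s)=\alpha(u)\Big[1+\int_s^u\bar\gamma\Big]+o(\lambda^2)|u-s|+O(\lambda^4)|u-s|^2 .
\label{beat}
\end{equation}
As a function of $s$, the product $\epsilon(s)[1+\int_s^u\bar\gamma]$ contains the term $\Sigma_1e^{-i\omega_3s}/8i\nu$. All its other terms are polynomials times exponentials with the frequencies $\omega_1$, $\omega_2$ and $\omega_2-\nu$, which lie below threshold.

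Take a Schwartz function $\psi$ whose transform $\hat\psi(\omega)=\int\psi(\tau)e^{i\omega\tau}d\tau$ obeys $0\le\hat\psi\le\sqrt{2\pi G_0}$. Convolution with $\psi$ annihilates the terms below threshold. For $2/\lambda\le u\le t-1/\lambda$ we therefore have, uniformly,
\[
|\psi*(\epsilon\alpha\chi_t)|(u)=|\alpha(u)|\,\hat\psi(\omega_3)\,|\Sigma_1|/8\nu+o(\lambda^2).
\]
By Eq.~(\ref{norm}) and Parseval's identity, $1-P(t)\ge\lambda^2\|\psi*(\epsilon\alpha\chi_t)\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Since $\hat\psi(\omega_3)$ can be taken arbitrarily close to its upper bound, we find for $\lambda t\to\infty$
\begin{equation}
1-P(t)\ge R_3\int_0^tP\,du-o(\lambda^6t),\qquad
R_3=2\pi G(\omega_3)\Big|\frac{\Sigma(\omega_1)}{8\nu}\Big|^2\propto\lambda^6 .
\label{R3}
\end{equation}
Bounding $P$ under the integral by its minimum gives
\begin{equation}
\max_{u\le t}\,[1-P(u)]\ge[1-o(1)]\,\frac{R_3t}{1+R_3t}.
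\label{fail}
\end{equation}
The level decays through the mixing product $\omega_3=2\omega_1-\omega_2$, which is absent from the modulation spectrum. Thus \emph{for no reservoir with energy bounded below does the KK formula have a horizon longer than $\lambda^{-6}$}. For smooth spectra of this kind the horizon $\lambda^{-6}$ is sharp. The size $\lambda^3\sqrt t$ of the bound (\ref{main}) is also attained, up to a constant, throughout $\lambda^{-4}\ll t\lesssim\lambda^{-6}$.

(iii) \emph{Band edge}: Suppose in addition that $G_0\sim cx^p$ as $x=\omega-\omega_c\downarrow0$, with $c,p>0$, and that $\Delta=\int G\,x^{-1}dx$ is finite. The modulation $\epsilon=e^{-i(\omega_c+\Delta/2)t}$ is equivalent to a static level at $x=\Delta/2$. Such a level is pushed out of the band and forms a bound state \cite{KKS}. Its position $x=-E$ and its weight $Z$ in $|e\rangle$ are given by
\[
\frac\Delta2+E=\int\frac{G\,dx}{x+E},\qquad
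\frac1Z=1+\int\frac{G\,dx}{(x+E)^2}.
\]
As $\lambda\to0$, the first equation gives $E\sim\Delta/2\propto\lambda^2$. Since $E/(x+E)^2\le1/x$, dominated convergence in the second gives $Z\to1$. By the spectral theorem $|\alpha|\ge2Z-1$, so $P\to1$ uniformly in time. On the other hand, for $t\ge4/\Delta$ the interval $|x-\Delta/2|\le1/t$ alone contributes at least $c'\lambda^{2+2p}t$ to $J$, with $c'>0$. Here the formula predicts a decay that does not occur.

Consequently \emph{the horizon $\lambda^{-2-2p}$ of Eq.~(\ref{scal}) is sharp at an edge of exponent $0<p<2$}. For example, $G\propto x^pe^{-x}$ has $|\Phi|\propto(1+\tau^2)^{-(1+p)/2}$. Its sharp horizon is $\lambda^{-3}$ for a square-root edge, $\lambda^{-4}$ for an Ohmic spectrum, and $\lambda^{-6}$ for a cubic one. In the first two cases the first moment of $|\Phi|$ diverges, so the bounds of Refs.~\cite{ML,NR,AN} do not apply. At $p=2$ we have $\rho=O(\lambda^6|\ln\lambda|)$, and a logarithmic gap remains between our two bounds.

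(iv) \emph{Several levels}: The derivation of Eq.~(\ref{main}) does not need the factorized form of $K$. Let $N$ levels be driven and coupled to the continuum in any way. In the interaction picture $\alpha$ and $K$ are $N\times N$ matrices, and $K$ is a positive kernel. Suppose that the operator norm of $K(u,s)$ is at most $\phi(|u-s|)$, and compute $\Gamma$ and $\rho$ with $\phi$ in place of $|\Phi|$. Equation (\ref{norm}) becomes $1-\alpha^\dagger\alpha=\theta\iint\alpha^\dagger K\alpha$. The kernel $K_m$ stays positive, being a mixture of the kernels $K(u,s)e^{-i\omega(u-s)}$. Equation (\ref{fix}) holds with an ordered exponential, whose Dyson series obeys the same bounds as $e^z$. Equation (\ref{pos}) holds for $2\Real\int\operatorname{tr}\gamma=-\theta^{-1}\ln|\det\alpha|^2$. Each trace costs a factor $N$, and so does the passage from the difference of two contractions to that of their determinants. Therefore Eq.~(\ref{main}) holds with
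\[
P=|\det\alpha|^2,\qquad J=\int_0^t\!\!\int_0^t\operatorname{tr}K(u,s)\,du\,ds,\qquad Q=Nt .
\]
No singular value of $\alpha$ exceeds one. Hence the right-hand side of Eq.~(\ref{cert}) bounds the leakage into the continuum from \emph{every} superposition of the $N$ levels.

We return to a single level and ask what should replace the KK formula beyond its horizon. Examples (ii) and (iii) have a common cause: the reservoir is driven by $\epsilon\alpha$ rather than by $\epsilon$. We shall include this effect while keeping the exponent a perfect square. For this purpose we use the ``jump correlator'' of Ref.~\cite{NR},
\[
g(\tau)=(2\pi)^{-1/2}\int\sqrt{G(\omega)}\,e^{-i\omega\tau}d\omega ,
\]
which we assume to be integrable. Then $|g|$ is even, $\Phi=g*g$, and $\cJ[f]=\|g*f\|^2$.

Fix $t$ and set $\epsilon=0$ outside $[0,t]$, so that $\alpha$ is constant on either side of this interval. For $M>1$ let
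\[
\exp_Mz=\min(e^{\Real z},M)\,e^{i\operatorname{Im}z},\qquad\text{so that}\qquad
|\exp_Mz-\exp_Mz'|\le M\min(2,|z-z'|).
\]
The cap $M$ prevents large exponentials from multiplying the slow tails of the memory. Starting from $\gamma_0=0$, define
\begin{equation}
\gamma_{n+1}(u)=\int_0^uK(u,s)\exp_M\Big(\int_s^u\gamma_n\Big)ds .
\label{iter}
\end{equation}
The \emph{dressed exponent} is
\begin{equation}
J_n=\int_{-\infty}^\infty|y(u)|^2du,\qquad
y(u)=\int_0^tg(u-s)\,\epsilon(s)\exp_M\Big(\int_s^u\gamma_n\Big)ds .
\label{dressed}
\end{equation}
For $n=0$ this is the KK exponent. For $n=1$ the modulation is dressed by $\gamma_1(u)=\int_0^uK(u,s)ds$, which contains the instantaneous second-order width and shift. The error will be expressed through $d_0=M\Gamma$ and
\begin{equation}
\begin{gathered}
d_{n+1}=M\int_0^\infty|\Phi|\min(2,d_n\tau)\,d\tau,\qquad
\sigma_n=2M\int_0^\infty|g|\min(2,d_n\tau)\,d\tau,\\
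\kappa^2=2\int_0^\infty dv\,\Big(\int_v^{v+t}|g|\,d\tau\Big)^2 .
\end{gathered}
\label{const}
\end{equation}

Let $t_M$ be the first time at which $|\alpha|=1/M$, or infinity if there is none. Up to this time $\gamma=-\dot\alpha/\alpha$ is defined, and $\alpha(s)/\alpha(u)=\exp_M(\int_s^u\gamma)$ for all $s,u\le t_M$, because the cap is inactive. Thus $\gamma$ is a fixed point of Eq.~(\ref{iter}) there, with $|\gamma|\le d_0$. By induction $|\gamma-\gamma_n|\le d_n$ up to $t_M$.

Put $Y=g*(\epsilon\alpha)$, and write $\|\cdot\|_u$ for the $L^2$ norm on $(-\infty,u)$. For $u\le t_M$,
\[
\alpha(u)y(u)-Y(u)=\int_0^tg(u-s)\,\epsilon(s)
\Big[\alpha(u)\exp_M\Big(\int_s^u\gamma_n\Big)-\alpha(s)\Big]ds .
\]
For $s\le t_M$ the bracket is at most $M\min(2,d_n|u-s|)$ in modulus, and we apply Young's convolution inequality. For $s>t_M$ it is at most $2M$, and we apply the definition of $\kappa$. The result is
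\begin{equation}
\|\alpha y-Y\|_{t_M}\le\sigma_n\sqrt Q+2M\kappa .
\label{a}
\end{equation}
Next, Eq.~(\ref{norm}) says that $\sqrt{1-P(u)}=\|g*(\epsilon\alpha\chi_u)\|$. This convolution differs from $Y$, cut off at $u$, only by terms in which the two time arguments lie on opposite sides of $u$. Their total norm is at most $\kappa$, so for every $u$
\begin{equation}
\big|\sqrt{1-P(u)}-\|Y\|_u\big|\le\kappa .
\label{b}
\end{equation}

Let $\delta=\sigma_n\sqrt Q+3M\kappa$. We may assume $\delta\le1$, since the final bound is trivial otherwise. Define $W(u)=1-\|\alpha y\|_u^2$ and $I(u)=\|y\|_u^2$. Equations (\ref{a}) and (\ref{b}) give $|W-P|\le3\delta$ for $u\le t_M$. Moreover,
\[
\dot W=-\dot I\,W+\dot I\,(W-P),\qquad W(-\infty)=1 .
\]
Because $\dot I\ge0$, integration gives $|W-e^{-I}|\le3\delta$ regardless of the length of the interval. Hence $|P-e^{-I}|\le6\delta$ for $u\le t_M$. If $t_M=\infty$, we let $u\to\infty$ and obtain $|P(t)-e^{-J_n}|\le6\delta$. If $t_M$ is finite, both quantities are small. Indeed, $e^{-J_n}\le e^{-I(t_M)}\le M^{-2}+6\delta$, while
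\[
\sqrt{1-P(t)}=\|Y\|\ge\|Y\|_{t_M}\ge\sqrt{1-M^{-2}}-\kappa
\]
gives $P(t)\le M^{-2}+2\kappa$. We arrive at our second main result:
\begin{equation}
\boxed{\;|P(t)-e^{-J_n}|\le M^{-2}+18M\kappa+6\,\sigma_n\sqrt{Q(t)}\;}
\label{main2}
\end{equation}
\emph{for every reservoir with integrable $g$, every modulation with $|\epsilon|\le1$, and all $t$, $n$ and $M>1$.} In the horizons quoted below, $M$ is understood to grow sufficiently slowly as $\lambda\to0$.

Suppose first that $\int|\tau g|\,d\tau<\infty$, which is the assumption of Ref.~\cite{NR} and covers the cubic spectrum above. Then $\eta=\int_0^\infty\tau|\Phi|\,d\tau=O(\lambda^2)$ and $d_n\le M\Gamma(M\eta)^n$. Also $\kappa=O(\lambda)$ uniformly in $t$. Thus $\sigma_n=O(M^{n+2}\lambda^{2n+3})$, and $J_n$ has the horizon
\begin{equation}
t_*=\lambda^{-6-4n}.
\label{hor}
\end{equation}
With $M=\lambda^{-1/3}$, the error at \emph{any} time $t\ge1$ is $O(\lambda^{2/3})$ after a number of iterations of order $1+\ln t/|\ln\lambda|$. No higher moment is needed, although for the cubic spectrum the third moment of $|\Phi|$ already diverges.

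Under the same assumption, one iteration captures the decay in example (ii). Fix $M$. The factor $\exp_M(\int_s^u\gamma_1)$ always differs from $1+\int_s^u\bar\gamma$ by $O(\lambda^2)|u-s|$. The difference is $o(\lambda^2)|u-s|$ when $|u-s|\le1/\lambda$ and $2/\lambda\le u\le t-1/\lambda$. Convolution with $g$ retains only the term at $\omega_3$, which then has modulus $\sqrt{R_3}$. Switching the modulation on and off contributes $O(\lambda)$ to $\|y\|$. Hence $\sqrt{J_1}=\sqrt{R_3t}+o(1)$ for $t=O(\lambda^{-6})$. Letting first $\lambda\to0$ and then $M\to\infty$ in Eq.~(\ref{main2}), we conclude that $P=e^{-R_3t}+o(1)$ on this time scale.

Suppose instead that $|\Phi|\le C\lambda^2\tau^{-1-p}$ and $|g|\le C\lambda\tau^{-1-p/2}$ at large $\tau$, with $0<p<1$. For $p=1/2$ this includes the band-edge spectrum $x^{1/2}/(x+b)$ of Ref.~\cite{KK}, as one sees by rotating the frequency integrals to the imaginary axis. At fixed $M$ and $t\ge1$, Eq.~(\ref{const}) gives
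\[
d_{n+1}=O(\lambda^2d_n^p),\qquad \sigma_n^2=O(\lambda^2d_n^p),\qquad \kappa^2=O(\lambda^2t^{1-p}).
\]
The horizon of $J_n$ is therefore
\begin{equation}
t_*=\lambda^{-2(1+p+\dots+p^{n+1})}.
\end{equation}
At a square-root edge the successive horizons are $\lambda^{-3},\lambda^{-7/2},\lambda^{-15/4},\dots$, approaching $\lambda^{-4}$. In the Ohmic case $p=1$ the same estimates hold with logarithmic factors, and they give $\lambda^{-4-2n}$ up to logarithms. We have not shown that the dressed horizons are sharp for $n\ge1$.

In summary, the overlap formula for modulated decay has a definite range of validity, set by the single reservoir rate $\rho$ of Eq.~(\ref{rho}). For smooth spectra this range exceeds that of the general Born-Markov bounds by a factor $\lambda^{-2}$, because positivity ties the fourth-order term to the second. Once a control has pushed the KK rate below $\rho$, processes absent from the modulation spectrum can dominate, and the dressed exponent (\ref{dressed}) accounts for them. These results concern a single excitation decaying into an initially empty reservoir. Unlike Refs.~\cite{ML,NR,AN}, they do not cover thermal baths or counter-rotating couplings, for which Eq.~(\ref{norm}) is not available.

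\end{document}
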